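\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lel}{Lel}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Twisted Hamiltonian vector fields on lcK manifolds]{Compact lcK Manifolds with a Twisted Hamiltonian Holomorphic Vector Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
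Compact toric strict locally conformally K\"ahler (lcK) manifolds are known to admit Vaisman metrics. We replace the torus by a single twisted Hamiltonian holomorphic vector field, in any dimension. We prove that the Morse--Novikov class of the lcK form is zero if and only if the Hamiltonian vanishes on the zero set of the field. If the field has no zeros, the manifold admits an lcK metric with positive potential. If the zero set is finite and non-empty, the manifold contains a rational curve. The proofs rest on the analyticity of certain invariant sets of the gradient flow on the K\"ahler covering.
\end{abstract}

\maketitle

\section{Introduction}

Hamiltonian symmetries restrict a compact manifold in two ways. A torus of maximal dimension determines the manifold, as in the classifications of T.~Delzant \cite{Del} and E.~Lerman \cite{Ler}. In K\"ahler geometry one holomorphic Killing field already gives much information. By the work of T.~Frankel \cite{Fra}, A.~Bia{\l}ynicki-Birula \cite{BB}, J.~Carrell and A.~Sommese \cite{CS} and A.~Fujiki \cite{Fuj}, the gradient flow of its Hamiltonian cuts the manifold into analytic pieces attached to the zeros of the field.

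For locally conformally K\"ahler (lcK) manifolds the first situation is well understood. We only consider compact strict lcK manifolds, that is, those whose Lee form is not exact. Among their metrics one distinguishes, in increasing generality, Vaisman metrics, metrics with positive potential and exact metrics. M.~Pilca \cite{Pil} introduced toric lcK manifolds and related toric Vaisman manifolds to toric Sasaki and K\"ahler manifolds. After further work of F.~Madani, A.~Moroianu and M.~Pilca \cite{MMP1}, N.~Istrati showed that every compact toric strict lcK manifold carries a Vaisman metric \cite{Is1}, and that any effective holomorphic action of a torus of half the real dimension yields a positive potential \cite{Is2}.

For small symmetry groups, the criteria of Y.~Kamishima and L.~Ornea \cite{KO}, of L.~Ornea and M.~Verbitsky \cite{OV1} and of \cite{Is2} use a flow which acts on the K\"ahler covering by non-trivial homotheties. Twisted Hamiltonian vector fields act on it by isometries, so these criteria do not apply. The special case of a holomorphic anti-Lee field, whose Hamiltonian is constant, was studied under additional hypotheses in \cite{MMO,MMP2}. The K\"ahler arguments do not apply either, since the covering is incomplete and gradient lines need not converge.

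The aim of this paper is to treat one arbitrary twisted Hamiltonian holomorphic vector field $X\neq0$. Our main result, Theorem~\ref{exact}, says that \emph{the lcK form is exact if and only if the Hamiltonian vanishes at all zeros of $X$}. Theorem~\ref{potential} says that \emph{if $X$ has no zeros, the manifold admits an lcK metric with positive potential}. In complex dimension at least three it then embeds in a Hopf manifold and deforms to a Vaisman manifold, see \cite{OV2}. Theorem~\ref{rational} says that \emph{if $X$ has zeros and the Lee form is exact on the zero set, for instance if this set is finite, then the manifold contains a rational curve}. Nothing is assumed about the lcK rank, and $X$ need not be periodic. The last two conclusions correspond to two of the three families into which L.~Ornea, M.~Verbitsky and V.~Vuletescu \cite{OVV} sort the known lcK manifolds. The cases in which we do not obtain either of them are listed in Remark~\ref{open}.

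The main tool is the Legendre transform along the gradient flow. By Kiselman's minimum principle it produces quasi-plurisubharmonic functions, and Siu's theorem, applied to these functions, shows that certain dynamically defined sets are analytic. For Theorem~\ref{exact} we also extend to singular subvarieties the pseudoeffectivity of the Lee class, proved recently by G.~Gentili and A.~Otiman \cite{GO} and by C.~Pan, L.~Sheng and H.~You \cite{PSY}.

\section{Preliminaries}

Throughout, $(M,g,J)$ is a compact connected lcK manifold of complex dimension $n\geq2$. Its fundamental form $\omega=g(J\cdot,\cdot)$ satisfies $d\omega=\theta\wedge\omega$, where the Lee form $\theta$ is closed and not exact. We set $d^\theta=d-\theta\wedge\cdot$ and $d^cu=-du\circ J$.

Let $p\colon K\to M$ be the minimal covering on which $\theta$ becomes exact, and write $p^*\theta=-dh$. Then $\Omega=e^hp^*\omega$ is a K\"ahler form. The deck group $\Gamma\neq\{1\}$ acts by $\gamma^*\Omega=\chi(\gamma)\Omega$, with $\chi\colon\Gamma\to\R_{>0}$ injective. For $E\subset M$ we put $\wt E=p^{-1}(E)$. A function or form $\beta$ on $\wt E$ has \emph{weight} $a$ if $\gamma^*\beta=\chi(\gamma)^a\beta$ for all $\gamma$. Objects of weight zero are identified with objects on $E$. Norms, lengths and distances always refer to $g$ and $p^*g$. The letter $C$ denotes positive constants, which may change from line to line.

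Multiplication by $e^h$ turns $d^\theta$ into the exterior derivative on forms of weight one. The cohomology $H^*_\theta(M)$ of $d^\theta$, called Morse--Novikov cohomology, is therefore that of the local system $\cL$ of locally constant functions of weight one. The metric is \emph{exact} if $[\omega]=0$ in $H^2_\theta(M)$. It has a \emph{positive potential} if $\Omega=dd^c\psi$ with $\psi>0$ of weight one. A smooth positive strictly plurisubharmonic (psh) function $\Psi$ on $K$ of any weight $a>0$ defines an lcK metric with positive potential, namely $dd^c\Psi/\Psi$.

For an irreducible analytic set $V\subset M$ we denote by $\nu\colon\wh V\to V$ a resolution of singularities, and we put $K_V=\wh V\times_MK$. Pull-backs to $\wh V$ and $K_V$ keep their names. If $\theta$ is exact on $\wh V$, the components of $K_V$ are compact. Otherwise each of them is preserved by some $\gamma\neq1$.

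We use the following classical results.
\begin{itemize}
\item[(K)] (Kiselman \cite{Kis}.) Let $U$ be a connected complex manifold and $I$ an open interval. If $w(x,t+is)$ is psh on $U\times(I+i\R)$ and independent of $s$, then $\inf_tw(\cdot,t)$ is psh or identically $-\infty$.
\item[(S)] (Siu \cite{Siu}.) Let $w\not\equiv-\infty$ be quasi-psh on a connected complex manifold, with Lelong numbers $\Lel(w,x)=\liminf_{y\to x}w(y)/\log\dist(x,y)$. For $\eps>0$, the set $\{\Lel(w,\cdot)\geq\eps\}$ is a proper analytic subset.
\item[(FN)] (Forn{\ae}ss--Narasimhan \cite[Theorem 5.3.1]{FN}.) An upper semicontinuous function on an analytic set, which is subharmonic on every holomorphic disc, is locally the restriction of a psh function.
\end{itemize}

The next lemma is Richberg's regularization \cite{Ric}, with a homogeneous regularized maximum.

\begin{lemma}\label{richberg}
Let $E\subset M$ be a closed analytic set. Let $\psi>0$ be a continuous function of weight $a$ on $\wt E$, which is locally the restriction of a strictly psh function. Then there are smooth positive strictly psh functions $\rho$ of weight $a$, defined over neighbourhoods of $E$, with $\sup_{\wt E}|\rho/\psi-1|$ arbitrarily small.
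\end{lemma}

\begin{proof}
Choose finitely many small balls $U_i'\Subset U_i$ such that the $U'_i$ cover $E$. On a lift of a neighbourhood of $\overline U_i$, extend $\psi$ to a strictly psh function $w_i$. Let $\tau_i\leq0$ be smooth, zero on $U_i'$ and negative near $\partial U_i$. We take it so small that $w_i+\tau_i$ is strictly psh and $\psi+\tau_i>0$. By convolution and Dini's theorem there are smooth strictly psh functions $\rho_i$ which approximate $\psi+\tau_i$ uniformly over $E\cap\overline U_i$. Extend them to the other sheets with weight $a$, and put
\[
\rho(x)=\int\max_{i:\,p(x)\in U_i}\big(s_i\rho_i(x)\big)\prod_i\vartheta(s_i)\,ds_i,
\]
where $\vartheta$ is a smooth probability density concentrated near $1$. If the approximations are fine enough, then close to $E$ the index $i$ does not contribute near $\partial U_i$. The integral is a smooth, convex, non-decreasing and $1$-homogeneous function of the positive numbers $\rho_i(x)$. Hence $\rho$ has the required properties.
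\end{proof}

We also quote the following statement, which is contained in Lemmas 4.1, 5.1, 5.2 and the proof of Proposition 6.1 of \cite{GO}.
\begin{itemize}
\item[(GO)] Let $\kappa'$ be a Hermitian form on a compact complex manifold of dimension $k\geq2$, and $\sigma$ a smooth real $(1,1)$-form which is nowhere semipositive. Then $\lambda_{\min}(\sigma+dd^cv)+e^{-v}=0$, with eigenvalues taken relative to $\kappa'$, has a continuous viscosity solution $v_\infty$. It is a uniform limit of smooth functions $v_j$ such that $\beta_j=\sigma+dd^cv_j+e^{-v_j}\kappa'\geq0$ and $\int\beta_j^k\to0$.
\end{itemize}
For $V=M$ the next result is due to \cite{GO,PSY}. The proof is that of \cite{GO}, with an error term which accounts for the degeneracy of $\omega$ on $\wh V$.

\begin{proposition}\label{psef}
For every irreducible analytic set $V\subset M$ there is a quasi-psh function $u\leq0$ on $\wh V$, $u\not\equiv-\infty$, such that $h+u$ is psh on $K_V$.
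\end{proposition}

\begin{proof}
Let $k=\dim V$. The form $\alpha=dd^ch$ descends to an exact form on $M$, so the claim is clear for $k\leq1$. Let $k\geq2$. By Lamari's lemma \cite{Lam}, it suffices to show that $\int_{\wh V}\alpha\wedge\eta^{k-1}\geq0$ for every Gauduchon form $\eta$ on $\wh V$. If this fails, there is a smooth $w$ such that $\sigma=\alpha+dd^cw$ has constant negative trace with respect to $\eta$. For $0<\eps\leq1$ put $\kappa=\omega+\eps\eta$, and apply (GO) with $\kappa'=e^{-w}\kappa$. All constants below are independent of $\eps$.

At a maximum point of $v_\infty$ we have $\sigma+e^{-v_\infty}\kappa'\geq0$, and taking the trace gives $v_\infty\leq C$. At a minimum point of $w+v_\infty$ the form $\alpha+e^{-w-v_\infty}\kappa$ is not positive definite. As $\alpha\geq-C\omega\geq-C\kappa$, this gives $w+v_\infty\geq-C$. Hence $v=w+v_j$, for $j$ large, satisfies
\[
|v|\leq C,\qquad\beta:=dd^cF+\kappa_v\geq0,\qquad\int\beta^k\leq\eps,
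\]
where $F=h+v$ and $\kappa_v=e^{-v}\kappa$. We have
\[
d\beta=d\kappa_v=-dF\wedge\kappa_v+\eps e^{-v}d^\theta\eta .
\]
For $\Theta=\beta^i\wedge\kappa_v^{k-1-i}$, $0\leq i\leq k-1$, Stokes' theorem gives
\begin{align*}
\int(\beta-\kappa_v)\wedge\Theta&=\int d^cF\wedge d\Theta\\
&=\int dF\wedge d^cF\wedge\big(i\beta^{i-1}\wedge\kappa_v^{k-i}+(k-1-i)\Theta\big)+\eps R.
\end{align*}
Here $R$ is a sum of integrals of $e^{-v}d^cF\wedge d^\theta\eta\wedge\beta^l\wedge\kappa_v^{k-2-l}$. Since $|v|\leq C$ and $dd^cv\geq-C\eta$, the Cauchy--Schwarz and Chern--Levine--Nirenberg inequalities give $|R|\leq C$. The last integral is non-negative. Summing over $i$, we obtain
\[
\eps\geq\int\beta^k\geq\int\kappa_v^k-C\eps\geq C^{-1}\int_{\wh V}\omega^k-C\eps,
\]
which is false for small $\eps$.
\end{proof}

\section{The gradient flow of a twisted Hamiltonian}

From now on $X\neq0$ is a real holomorphic vector field on $M$ which is \emph{twisted Hamiltonian}:
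\[
\iota_X\omega=d^\theta f,\qquad f\in C^\infty(M).
\]
The Hamiltonian $f$ is unique, because $d^\theta$ is injective on functions. A conformal change of $g$ multiplies $f$ by a positive function, so we may take for $g$ the Gauduchon metric. Since $L_X\omega=\theta(X)\omega$, the flow of $X$ is conformal, and so it preserves $g$. Thus $\theta(X)=0$, and the closure of the flow is a compact torus $T$ preserving $g$, $J$, $\theta$ and $f$.

On $K$ we have $\iota_X\Omega=d\mu$, where $\mu=e^hf$ has weight one. So $X$ is a Killing field of the K\"ahler metric, and $Y=JX$ is the K\"ahler gradient of $\mu$. We denote by $\varphi_t$ the flow of $Y$, on $M$ and on $K$. The words \emph{orbit} and \emph{invariant} refer to this flow. We have
\begin{equation}\label{speed}
Y\mu=e^h|X|^2,\qquad Yf=|X|^2+f\theta(Y).
\end{equation}
From $L_Y\Omega=dd^c\mu$ we get
\begin{equation}\label{psit}
\Omega_t:=\varphi_t^*\Omega=\Omega+dd^c\psi_t,\qquad\psi_t:=\int_0^t\mu_s\,ds,\qquad\mu_s:=\mu\circ\varphi_s.
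\end{equation}
As $M$ is compact, there is $\Lambda>0$ such that on $K$
\begin{equation}\label{lip}
\dist(\varphi_tx,\varphi_ty)\leq e^{\Lambda|t|}\dist(x,y),\qquad|d\mu_t|\leq Ce^{h+\Lambda|t|}.
\end{equation}

Let $Z\subset M$ be the zero set of $X$. We recall the local facts from the K\"ahler case \cite{Fra}. The set $Z$ is a complex submanifold, $X$ is holomorphically linearizable at its points, and $\mu$ is a Morse--Bott function with critical set $\wt Z$ and Hermitian Hessian. A relatively compact half-orbit in $K$ converges to a point of $\wt Z$. Since $\mu$ is locally constant on $\wt Z$, on each component of $Z$ either $f\equiv0$, or $f$ is nowhere zero and $\theta$ is exact.

We define
\[
A_\pm=\{x\in M:\ \pm f(\varphi_tx)\geq0\text{ for all }t\in\R\}.
\]
Replacing $X$ by $-X$ changes the sign of $f$ and reverses the flow. Each statement below therefore has a mirror image, for which we use the subscript $-$.

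\begin{lemma}\label{band}
For $\delta>0$ small enough the following holds.
\begin{itemize}
\item[(i)] The set $B_+=\{x\in M: f(\varphi_tx)\geq\delta\text{ for all }t\}$ is compact, and $f>\delta$ on it. Every compact subset of $M\setminus A_-$ is mapped by $\varphi_t$ into any given neighbourhood of $B_+$, for $t$ large.
\item[(ii)] Pieces of orbits in $\{0\leq f\leq\delta\}$ have bounded length. On $A_+\setminus B_+$ the maps $\varphi_{-t}$ converge locally uniformly, as $t\to\infty$, to a retraction $\pi$ onto $Z\cap\{f=0\}$. The same holds on $K$, and there
\begin{equation}\label{depth}
h(\pi y)\leq\log\mu(\varphi_{-t}y)+C\qquad\text{whenever }f(\varphi_{-t}y)\geq\delta.
\end{equation}
\item[(iii)] If $x\in K$ and $\mu(x)>0$, then as $t\to\infty$ either $\mu(\varphi_tx)\to\infty$ or $\varphi_tx$ converges.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\delta$ so that the band $\{|f|\leq\delta\}$ contains no point of $Z$ with $f\neq0$. By the Morse--Bott property, $|f|\leq C|X|^2$ on the band. After decreasing $\delta$, \eqref{speed} gives there
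\[
Yf\geq\tfrac12|X|^2\geq|f|/C.
\]
So $\{f\geq\delta\}$ is mapped into $\{f>\delta\}$ by $\varphi_t$ for $t>0$, and every orbit on which $f$ becomes positive enters this set. This proves (i).

Where $0<f\leq\delta$ we get $|X|\leq C\,Y(\sqrt f)$. Hence a piece of orbit in $\{0\leq f\leq\eps\}$, $\eps\leq\delta$, has length at most $C\sqrt\eps$. A backward orbit in $A_+\setminus B_+$ enters $\{0\leq f<\delta\}$, and then $f$ decays exponentially along it. This gives the convergence in (ii). If $f(\varphi_{-t}y)\geq\delta$, the backward orbit of $\varphi_{-t}y$ contains a point $y'$ with $f(y')=\delta$. Then $\delta e^{h(y')}=\mu(y')\leq\mu(\varphi_{-t}y)$ and $\dist(y',\pi y)\leq C$, which gives \eqref{depth}.

In (iii), suppose that $\mu$ stays bounded. Eventually $\delta\leq f\leq C$, so $h$ stays bounded and $\int^\infty|X|^2dt<\infty$. The projected orbit thus approaches a component of $Z$ on which $f\neq0$. Near this component $\theta$ is exact, so the half-orbit in $K$ is relatively compact.
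\end{proof}

We fix such a $\delta$. A non-constant orbit in $K$ is called \emph{connecting} if it converges at both ends.

\begin{lemma}\label{spheres}
{\rm(i)} If there is a connecting orbit, then $M$ contains a rational curve.

{\rm(ii)} Suppose there is no connecting orbit. Let $S$ be a compact component of $\wt Z$ with $\mu|_S=0$. Then $W(S)=\{x\in K:\lim_{t\to-\infty}\varphi_tx\in S\}$ is closed in $K$.
\end{lemma}

\begin{proof}
(i) Let the orbit of $x$ have limits $z_\pm$. The closure of the flow of $X$ in the isometry group of $(K,\Omega)$ fixes $z_\pm$, so it is a compact torus. It commutes with $\Gamma$. Choose a periodic element $X'$ of its Lie algebra, so close to $X$ that $X'(x)\neq0$ and the non-zero weights at $z_\pm$ keep their signs. The field $JX'$ is complete and commutes with $Y$. In coordinates linearizing the torus at $z_\pm$, we see that the $JX'$-orbit of $x$ also tends to $z_\pm$. So the $\C^*$-orbit of $x$ generated by $X'$ extends to a non-constant holomorphic map $\mathbb P^1\to K$.

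(ii) For small $\eps>0$ the set $W(S)\cap\{\mu=\eps\}$ is compact and meets every non-constant orbit in $W(S)$. On this set $\mu_t\to\infty$ by Lemma~\ref{band}(iii), and the convergence is uniform because it is monotone. Hence $\mu$ is proper on $W(S)$.
\end{proof}

\begin{proposition}\label{analytic}
For each $a\in\R$, the set $Q_a=\{x\in K:\mu(\varphi_tx)\geq a\text{ for all }t\}$ is analytic. In particular $A_+$ and $A_-$ are analytic subsets of $M$.
\end{proposition}

\begin{proof}
Let $\Phi\colon K\times\C\to K$ be the holomorphic action for which $\partial_t$ and $\partial_s$ induce $Y$ and $-X$, where $t+is$ is the coordinate on $\C$. Put $P(x,t+is)=\psi_t(x)$. The $(1,1)$-forms $\Phi^*\Omega$ and $\Omega+dd^cP$ agree on the slices $K\times\{t+is\}$ by \eqref{psit}. Both have contraction $-d(\mu\circ\Phi)$ with $\partial_s$. So they are equal, and $\Omega+dd^cP\geq0$.

Let $c<a$ be a value of $\mu$, and define
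\[
u_c=\inf_{t\in\R}(\psi_t-ct).
\]
The function $t\mapsto\psi_t(x)-ct$ is convex with derivative $\mu_t(x)-c$. Hence $u_c$ is finite on every orbit on which $\mu$ takes the value $c$. By (K), $u_c$ is $\Omega$-psh.

Let $x\in Q_a$, and let $y$ be at a small distance $r$ from $x$. By \eqref{lip}, $\mu_{-t}(y)\geq(a+c)/2$ for $0\leq t\leq\tau:=\Lambda^{-1}\log(1/r)-C$, with $C$ independent of $y$. Therefore
\[
u_c(y)\leq\int_0^\tau\big(c-\mu_{-t}(y)\big)\,dt\leq-\frac{a-c}2\,\tau .
\]
Thus $Q_a$ lies in $E_c=\{\Lel(u_c,\cdot)\geq(a-c)/2\Lambda\}$, which is analytic by (S). If $x\notin Q_a$, then $\mu$ takes some value $c<a$ on the orbit of $x$. Then $u_c(x)$ is finite and $x\notin E_c$. Hence $Q_a=\bigcap_cE_c$. Finally, $\wt A_+=Q_0$.
\end{proof}

\section{Invariant subvarieties}

On orbits along which $\mu>0$ we consider the function of weight one
\[
\psi=\int_{-\infty}^0\mu_t\,dt=-\lim_{t\to\infty}\psi_{-t}\in(0,\infty].
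\]
Step 1 of the next proof is a form of the Duistermaat--Heckman argument \cite{DH}.

\begin{proposition}\label{stokes}
Let $V\subset M$ be an irreducible invariant analytic set with $f>0$ on $V$, and assume that $\theta$ is not exact on $\wh V$. Then $\psi$ is finite and smooth on $K_V$, and $\Omega=dd^c\psi$ there. In particular, $X$ has no zeros on $V$.
\end{proposition}

\begin{proof}
Let $k=\dim V\geq1$. All integrals are taken over $\wh V$, and all integrands have weight zero.

\textbf{Step 1.} Fix $t$. For $s\in[0,1]$ put $\Omega^s=(1-s)\Omega+s\Omega_t$ and $\mu^s=(1-s)\mu+s\mu_t>0$. Then $\iota_X\Omega^s=d\mu^s$, and the derivatives in $s$ are $dd^c\psi_t$ and $Y\psi_t$ respectively. The field $X$ is tangent to the regular part of $V$. Contracting it with the form $d^c\psi_t\wedge(\Omega^s)^k$, which vanishes there for degree reasons, we get
\[
k\,d\mu^s\wedge d^c\psi_t\wedge(\Omega^s)^{k-1}=(Y\psi_t)(\Omega^s)^k .
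\]
It follows that
\[
\frac{\partial}{\partial s}\,\frac{(\Omega^s)^k}{(\mu^s)^k}=k\,d\left(\frac{d^c\psi_t\wedge(\Omega^s)^{k-1}}{(\mu^s)^k}\right).
\]
Comparing $s=0$ and $s=1/2$, we find
\begin{equation}\label{DH}
\int\frac{(\Omega+\Omega_t)^k}{(\mu+\mu_t)^k}=\int\frac{\Omega^k}{\mu^k}.
\end{equation}

\textbf{Step 2.} On each component of $K_V$ the function $\mu$ takes arbitrarily small values. By Proposition~\ref{analytic}, the preimage of $Q_a$ in $K_V$ thus has measure zero for every $a>0$. So $\mu_{-t}$ decreases to $0$ almost everywhere as $t\to\infty$. By \eqref{DH},
\[
\int\frac{\Omega_{-t}\wedge\Omega^{k-1}}{(2\mu)^k}\leq\int\frac{\Omega^k}{\mu^k}-\int\frac{\Omega^k}{(\mu+\mu_{-t})^k}\longrightarrow0 .
\]
Hence the measures $\Omega_{-t}\wedge\Omega^{k-1}$ tend to zero on compact subsets of $K_V$.

\textbf{Step 3.} Let $w$ be psh on the preimage in $K_V$ of an open subset of $K$, with $dd^cw\wedge\Omega^{k-1}=0$. We claim that $w$ is pluriharmonic. The form $\Omega$ is positive definite outside a proper analytic set. So $dd^cw$ is a combination of divisors, and these are contracted by $\nu$, since $\Omega^{k-1}$ vanishes on them. Thus $w$ and $-w$ are psh on the normalization, outside a set of codimension at least two. By the extension theorem of Grauert and Remmert \cite{GR}, both are locally bounded above. Hence $dd^cw$ does not charge divisors, and the claim follows.

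\textbf{Step 4.} The functions $\psi_{-t}$ are $\Omega$-psh and decrease to $-\psi$. Since $\Gamma$ permutes the components of $K_V$ transitively, either $-\psi$ is $\Omega$-psh, or $\psi\equiv\infty$.

Suppose that $\psi\equiv\infty$. Then $m_t=\min_{\wh V}(-e^{-h}\psi_{-t})\to\infty$. The functions $\psi_{-t}/m_t$ are $(\Omega/m_t)$-psh and at most $-e^h$, with equality at some point of $\wh V$. A subsequence therefore converges in $L^1_{\rm loc}$ to a psh function $-H\leq-e^h$ of weight one. By Steps 2 and 3, $H$ is pluriharmonic. Hence
\[
0=\int d\big(H^{-k}d^cH\wedge\Omega^{k-1}\big)=-k\int H^{-k-1}dH\wedge d^cH\wedge\Omega^{k-1}.
\]
So $H$ is locally constant, positive and of weight one. This is impossible, as $\theta$ is not exact on $\wh V$.

Thus $-\psi$ is $\Omega$-psh. If $u$ is a local potential of $\Omega$ on $K$, then $u-\psi$ is pluriharmonic on $K_V$ by Steps 2 and 3. In particular $\psi$ is finite everywhere, whereas it would be infinite at a zero of $X$.
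\end{proof}

\begin{lemma}\label{restrict}
Let $E\subset M$ be a closed invariant analytic set on which $f>0$ and $X$ has no zeros. Then $\psi$ is continuous on $\wt E$ and is locally the restriction of a strictly psh function. Moreover, $[\omega]$ restricts to zero in $H^2(E,\cL)$.
\end{lemma}

\begin{proof}
By \eqref{speed}, $Y\log\mu=|X|^2/f$ has a positive lower bound on $\wt E$. So $\psi$ is finite and continuous. Let $\nu\colon\wh E\to E$ be the disjoint union of resolutions of the irreducible components. The form $\theta$ is not exact on any of them, since otherwise a maximum of $\mu$ on a compact lift would be a zero of $X$.

We work near a point $x$ of $\wt E$, and identify a neighbourhood of $x$ with its image in $M$. Let $u$ be a local potential of $\Omega$. By Proposition~\ref{stokes}, $(u-\psi)\circ\nu$ is pluriharmonic. It is constant on $\nu^{-1}(x)$. Near this fibre it is therefore the real part of a unique holomorphic function $G$ which is real on the fibre. On $\wh E\times_E\wh E$ the difference of the two pull-backs of $G$ is holomorphic and purely imaginary, hence locally constant. It vanishes over $x$, and so over a neighbourhood of $x$. Thus $G$ descends to a continuous function on $E$ near $x$, with
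\[
u-\psi=\re G.
\]
A holomorphic disc in $E$ lifts locally to $\wh E$ after a finite branched covering, so $G$ is holomorphic on it. By (FN), $\psi-u$ is locally the restriction of a psh function. This proves the first claim.

Now choose a fine open cover of $M$ and local potentials $u_i$ of weight one. Write $u_i-u_j=\re G_{ij}$ with $G_{ij}$ holomorphic, and $u_i-\psi=\re G_i$ on $E$, all of weight one. Since $d^cu_i-d^cu_j=d\im G_{ij}$, the class $[\omega]$ is represented, up to sign, by the \v Cech coboundary of $(\im G_{ij})$. On $E$ the functions $G_{ij}-G_i+G_j$ are continuous, purely imaginary and holomorphic on $\wh E$, hence locally constant. Their imaginary parts form a cochain with values in $\cL|_E$ which has the same coboundary.
\end{proof}

\begin{proposition}\label{attractor}
If $f$ vanishes on $Z$, then $B_+$ is an analytic subset of $M$.
\end{proposition}

\begin{proof}
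The field $X$ has no zeros on $B_+$, so there is $\lambda>0$ with $\mu_{-t}\leq e^{-\lambda t}\mu$ on $\wt B_+$ for $t\geq0$. Let $x\in\wt B_+$, and let $y\in\wt A_+\setminus\wt B_+$ be close to $x$. For a small fixed $r_0$, define $t$ by $e^{\Lambda t}\dist(x,y)=r_0$. Then $\varphi_{-t}y$ is $r_0$-close to $\varphi_{-t}x$. Hence $f(\varphi_{-t}y)\geq\delta$ and $\mu_{-t}(y)\leq C\mu_{-t}(x)$. Now \eqref{depth} gives
\begin{equation}\label{pole}
h(\pi y)\leq\frac\lambda\Lambda\log\dist(x,y)+\log\mu(x)+C.
\end{equation}

Let $V$ be an irreducible component of the smallest analytic subset of $M$ containing $B_+$. It is invariant, and $V\cap B_+$ lies in no proper analytic subset of $V$. By Proposition~\ref{analytic}, $V\subset A_+$. We must show that $V\subset B_+$. Suppose this is false.

Let $U$ be a connected component of $\nu^{-1}(V\setminus B_+)$. Its image $V_1$ is an irreducible component of $V\setminus B_+$, so it is invariant and closed in $M\setminus B_+$. Hence $\pi\circ\nu$ maps $U$ onto the compact analytic set $S=V_1\cap Z$. This map is holomorphic, being a locally uniform limit of holomorphic maps. In particular $S$ is irreducible.

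Let $u\leq0$ be the function given by Proposition~\ref{psef} for $S$, regarded as a function on a dense Zariski open subset of $S$. The function
\[
F=(h+u)\circ\pi\circ\nu
\]
is psh on the preimage of $U$ in $K_V$, outside a proper analytic subset. It is bounded above by $h\circ\pi\circ\nu$, so it extends across this subset. It is not identically $-\infty$, because the surjective map $U\to S$ is a submersion at some point. Put $F=-\infty$ on the rest of $K_V$. The boundary of $U$ lies in $\nu^{-1}(B_+)$, and $F$ tends to $-\infty$ there by \eqref{pole}. So $F$ is psh on all of $K_V$, and $F-h$ descends to a quasi-psh function on $\wh V$ which is not identically $-\infty$.

By \eqref{pole}, its Lelong numbers on $\nu^{-1}(B_+)$ are at least $\lambda/\Lambda$. By (S), the set $V\cap B_+$ lies in a proper analytic subset of $V$. This is a contradiction.
\end{proof}

\section{Exact lcK structures}

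We can now prove the main result.

\begin{theorem}\label{exact}
Let $(M,g,J,\theta)$ be a compact strict lcK manifold, and let $X\neq0$ be a twisted Hamiltonian holomorphic vector field with Hamiltonian $f$. Then $\omega$ is $d^\theta$-exact if and only if $f$ vanishes at every zero of $X$. In particular, $\omega$ is $d^\theta$-exact if $\theta$ is non-exact on each component of the zero set of $X$.
\end{theorem}

\begin{proof}
Suppose that $\omega=d^\theta\xi$. After averaging over $T$, we may assume $L_X\xi=0$. Then $\iota_X\omega=-d^\theta(\xi(X))$, so $f=-\xi(X)$ vanishes on $Z$.

Conversely, let $f$ vanish on $Z$. Changing the sign of $X$ if necessary, we assume that $f$ is positive somewhere. By Proposition~\ref{analytic}, $A_-$ is then a proper analytic subset of $M$.

By Proposition~\ref{attractor} and Lemma~\ref{restrict}, the class $[\omega]$ vanishes on $B_+$, and hence on a neighbourhood of $B_+$. By Lemma~\ref{band}(i), the flow moves every $2$-cycle of $M\setminus A_-$ with coefficients in $\cL^*$ into this neighbourhood. So $[\omega]$ vanishes on $M\setminus A_-$, and it comes from $H^2(M,M\setminus A_-;\cL)$. By the Thom isomorphism this group is
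\[
\bigoplus_DH^0(D^\circ,\cL).
\]
Here $D$ runs over the irreducible components of $A_-$ of codimension one, and $D^\circ$ is the set of regular points of $A_-$ lying in $D$. It remains to show that each summand is zero.

If one is not, then $\theta$ is exact on $D^\circ$, and hence on $\wh D$. So $D$ lifts to a compact invariant hypersurface $S\subset K$. The extrema of $\mu|_S$ are attained in $\wt Z$, where $\mu=0$. Thus $\mu|_S=0$, and $S$ is a component of $\wt Z$ by \eqref{speed}. Its normal bundle has rank one, so $\mu$ has a local extremum along $S$. Replacing $X$ by $-X$ if needed, we may suppose it is a minimum, so that $W(S)$ is open. There are no connecting orbits, since $\mu=0$ on $\wt Z$. By Lemma~\ref{spheres}(ii), $W(S)$ is also closed. Hence $W(S)=K$ and $\wt Z=S$. But a non-empty compact set cannot be $\Gamma$-invariant.

The last assertion follows because $f=0$ on every component of $Z$ on which $\theta$ is not exact.
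\end{proof}

\begin{example}\label{hopf}
On the Hopf surface $(\C^2\setminus\{0\})/(z\sim2z)$, let $X$ generate the rotation of $z_2$. Its zero set is the elliptic curve $\{z_2=0\}$, on which $\theta$ is not exact. Blow up a point of this curve and choose an lcK metric on the blow-up which is invariant under the rotation. The lifted field has one additional, isolated zero. The exceptional curve joins it to the elliptic curve, so $f\neq0$ there. The lcK form is no longer exact, since it has positive integral over a rational curve.
\end{example}

\section{Potentials and rational curves}

When $X$ has no zeros, the potentials on the two sets $B_\pm$ can be spread over the whole manifold.

\begin{theorem}\label{potential}
A compact strict lcK manifold with a nowhere vanishing twisted Hamiltonian holomorphic vector field admits an lcK metric with positive potential, whose Lee class is a positive multiple of $[\theta]$.
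\end{theorem}

\begin{proof}
As $Z=\emptyset$, Lemma~\ref{band}(ii) gives $A_\pm=B_\pm$. These sets are analytic by Proposition~\ref{analytic}. If $f$ does not change sign, we may assume $M=B_+$, and Proposition~\ref{stokes} shows that $g$ itself has a positive potential. So let $f$ take both signs. Then both $B_+$ and $B_-$ are non-empty.

\textbf{Step 1. Potentials near $B_\pm$.} By Lemmas~\ref{restrict} and~\ref{richberg}, there is a smooth positive strictly psh function $\rho_+$ of weight one over a neighbourhood of $B_+$, with $\rho_+/\psi$ close to $1$ on $\wt B_+$. Averaging $e^{-h}\rho_+$ over $T$, we may assume $X\rho_+=0$. Then $\rho_+$ is strictly convex along orbits. The ratio $\psi\circ\varphi_{-1}/\psi$ is smaller than $1$ on the compact set $B_+$. So for a good enough approximation $\rho_+\circ\varphi_{-1}<\rho_+$ on $\wt B_+$, and convexity gives $Y\rho_+>0$ there.

The compact sets $\varphi_\tau(\{f\geq0\})$ decrease to $B_+$ as $\tau\to\infty$. Fix $\tau$ so large that $U_+=\varphi_\tau(\{f\geq0\})$ lies in $\{f\geq\delta\}$, and that $\rho_+$ is defined, with $Y\rho_+>0$, near $\wt U_+$. On $\wt U_+$ the functions $\rho_+$, $Y\rho_+$, $\mu$ and $e^h$ have bounded ratios, and $Y\log\mu$ lies between two positive constants. Define $\rho_-$ and $U_-$ symmetrically.

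\textbf{Step 2. Invariant psh functions.} Every orbit in $K^\circ=K\setminus(\wt B_+\cup\wt B_-)$ crosses $\{\mu=0\}$ exactly once, and transversally. Let $\ell(x)$ be the value of $h$ at the crossing point of the orbit of $x$. The function $e^\ell$ is smooth and has weight one. The argument for \eqref{depth} shows that $\ell\to-\infty$ at the points of $\wt B_\pm$. For $c>0$ and $x\in K^\circ$ put $s=\log c-\ell(x)$ and
\[
H_c^\pm(x)=\min\big\{c^{-1}\rho_\pm(\varphi_{\pm t}x)-t\ :\ \varphi_{\pm t}x\in\wt U_\pm\big\},\qquad H_c=H_c^++H_c^- .
\]
The orbit of $x$ enters $\wt U_+$ at a point where $h=\ell(x)+O(1)$, and afterwards $h\to\infty$. So there is $s_0\geq1$ with the following property. For $s>s_0$, the minimum defining $H_c^+$ is attained at a unique interior point, namely where $Y\rho_+=c$. The same holds for $H_c^-$. Applying (K) on a small interval around the minimizing time, we see that $H_c$ is psh on $\{s>s_0\}$. It is continuous in $(c,x)$ and constant along orbits, and $H_c\circ\gamma=H_{c/\chi(\gamma)}$.

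At the minimizing points $h=\log c+O(1)$ and $\rho_\pm/c=O(1)$. The time needed to reach them from $\{\mu=0\}$ is therefore comparable to $s$, up to a bounded error. Hence there is $b\geq1$ such that
\begin{equation}\label{linear}
-bs\leq H_c\leq b-s/b\qquad\text{for }s>s_0 .
\end{equation}

\textbf{Step 3. A global psh function.} Put $b'=b(s_0+2)+1$, choose $a\geq1$ with $e^a>b+b'$, and define on $K^\circ$
\[
N(x)=\sup\big\{c^a\big(H_c(x)+b'\big):\ \log c-\ell(x)>s_0\big\}.
\]
By \eqref{linear}, the term with $s=s_0+2$ is at least $e^{a(\ell+s_0+2)}$. The terms with $s\leq s_0+1$ are smaller than this, and those with $s>b(b+b')$ are negative. Near any point, $N$ is thus the maximum of a continuous family of psh functions, with $c$ in a fixed compact interval. So $N$ is continuous and psh. It has weight $a$ and is comparable to $e^{a\ell}$. Extended by zero to $\wt B_\pm$, it is a continuous psh function on $K$, positive on $K^\circ$.

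\textbf{Step 4. Gluing.} The compact sets $\partial U_\pm$ do not meet $B_+\cup B_-$. So for large $R$ we have $RN>\rho_\pm^a$ over $\partial U_\pm$. Let $\Psi_0$ equal $\max(\rho_\pm^a,RN)$ on $\wt U_\pm$, and $RN$ elsewhere. This function is continuous, positive, psh and of weight $a$. It is strictly psh over an open neighbourhood $O$ of $B_+\cup B_-$.

Every orbit meets $O$, so finitely many sets $\varphi_{-t_j}(O)$ cover $M$. The function $\sum_j\Psi_0\circ\varphi_{t_j}$ is then strictly psh on all of $K$. Lemma~\ref{richberg}, with $E=M$, gives a smooth positive strictly psh function of weight $a$.
\end{proof}

\begin{theorem}\label{rational}
Let $X\neq0$ be a twisted Hamiltonian holomorphic vector field on a compact strict lcK manifold $M$. Assume that its zero set $Z$ is non-empty and that $\theta|_Z$ is exact, which is automatic if $Z$ is finite. Then $M$ contains a rational curve.
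\end{theorem}

\begin{proof}
By Lemma~\ref{spheres}(i) it suffices to find a connecting orbit. Suppose there is none. By hypothesis, all components of $\wt Z$ are compact.

Let $V$ be an irreducible component of $A_+$ with $V\not\subset Z$. Then $\theta$ is not exact on $\wh V$, since a compact lift of $V$ would contain a connecting orbit. Let $V'\subset K$ be the image of a component of $K_V$. It is connected and is preserved by some $\gamma\neq1$.

If $V\not\subset B_+$, then $V'$ meets $W(S)$ for a component $S$ of $\wt Z$ with $\mu|_S=0$. The set $V'\cap W(S)$ is open in $V'$ by Lemma~\ref{band}(ii), and closed by Lemma~\ref{spheres}(ii). So $V'\subset W(S)$ and $\gamma S=S$, which contradicts the compactness of $S$. Hence $V\subset B_+$, and $V\cap Z=\emptyset$ by Proposition~\ref{stokes}.

It follows that $A_+$ is contained in $Z$ near each point of $A_+\cap Z$. If $z\in\wt Z$ and $\mu(z)\geq0$, the unstable manifold of $z$ lies in $\wt A_+$. It is therefore trivial, and $z$ is a local maximum of $\mu$. Symmetrically, a point of $\wt Z$ with $\mu\leq0$ is a local minimum. No point is both, since $X\neq0$.

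After changing the sign of $X$ if necessary, we thus have a local maximum $z$ with $a=\mu(z)>0$. The set $\{x:\mu(\varphi_tx)\leq a\text{ for all }t\}$ contains a neighbourhood of $z$. It is analytic by the mirror image of Proposition~\ref{analytic}, so it equals $K$. But $\mu(\gamma z)=\chi(\gamma)a$ is unbounded.
\end{proof}

For circle actions the Hamiltonian condition is often automatic.

\begin{corollary}\label{circle}
Let $S^1$ act holomorphically and non-trivially on a compact strict lcK manifold $M$. Assume either that $H^1_\theta(M)=0$, which holds for instance if $\pi_1(M)$ is nilpotent, or that the action extends to a holomorphic action of $\mathrm{SU}(2)$.
\begin{itemize}
\item[(i)] If there is no fixed point, $M$ admits an lcK metric with positive potential.
\item[(ii)] If $\theta$ is non-exact on every fixed component, $M$ admits an exact lcK metric.
\item[(iii)] If the fixed set is finite and non-empty, $M$ contains a rational curve.
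\end{itemize}
\end{corollary}

\begin{proof}
By averaging \cite{OV1}, we may assume that $\omega$ and $\theta$ are invariant under the compact group, without changing $[\theta]$. If $X$ generates the circle, then $\theta(X)$ is constant. If this constant is not zero, there are no fixed points, and $M$ admits a metric with positive potential by \cite{OV1,Is2}. Otherwise $\iota_X\omega$ is $d^\theta$-closed, and it is $d^\theta$-exact if $H^1_\theta(M)=0$. In the case of $\mathrm{SU}(2)$, all fundamental fields preserve $\Omega$, and $X=[X_1,X_2]$ for two of them. Then $\iota_X\Omega=d\big(\Omega(X_2,X_1)\big)$, and $\Omega(X_2,X_1)$ has weight one. In both cases $X$ is twisted Hamiltonian, and Theorems~\ref{potential}, \ref{exact} and~\ref{rational} apply.
\end{proof}

\begin{remark}
The Hamiltonian condition cannot be omitted from Theorem~\ref{potential}. An Inoue surface $S^+$ with Tricerri's lcK metric carries a holomorphic isometric circle action without fixed points, and it admits no exact lcK metric \cite{Oti}.
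\end{remark}

\begin{remark}\label{open}
We have not proved that every compact strict lcK manifold with a non-zero twisted Hamiltonian holomorphic field has a potential or contains a rational curve. Two cases remain. If $Z\neq\emptyset$ and $f|_Z=0$, Theorem~\ref{exact} gives exactness, but we do not construct a potential. If $f|_Z\not\equiv0$ and $\theta|_Z$ is not exact, as for the blow-up in Example~\ref{hopf}, it shows that $[\omega]\neq0$, but we do not construct a rational curve.
\end{remark}

\end{document}
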